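\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\SQEMA}{\textsf{SQEMA}}
\newcommand{\BLUR}{\textsf{BLUR}}
\newcommand{\dia}{\Diamond}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\ST}{\mathrm{ST}}
\newcommand{\Tow}{\mathrm{Tow}}
\newcommand{\LO}{\mathrm{LO}}
\newcommand{\Alg}{\mathbb{A}}
\newcommand{\Adm}{\mathbb{W}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[A complete algorithm for formulae with definable refutations]
{Algorithmic correspondence and canonicity in modal logic:
a complete algorithm for formulae with definable refutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
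The algorithm SQEMA computes first-order equivalents of modal formulae, and
its success guarantees canonicity. Like Sahlqvist's method, it works by
defining a valuation which refutes the input whenever any valuation does.

We give an algorithm that is complete for this approach. It succeeds on
exactly those locally d-persistent formulae whose refuting valuations can be
defined, in any logic, from boundedly many points and an arbitrary linear
order of the frame. All these formulae turn out to be locally first-order
definable, and the algorithm returns their equivalents. A global version
shows that the canonical van Benthem formulae are recursively enumerable. We
also prove that every van Benthem formula, canonical or not, is frame
equivalent to a canonical formula which can be computed from it, and that
Ackermann's lemma guarantees canonicity even when it is combined with
arbitrary first-order reasoning.
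\end{abstract}

\maketitle

\section*{Introduction}

A modal axiom which is both elementary and canonical yields a logic that is
complete for a first-order definable class of frames. The classical
sufficient condition is Sahlqvist's \cite{Sahlqvist}. It has been extended to
the inductive formulae \cite{GV} and to the complex formulae
\cite{Vakarelov}. Conradie, Goranko and Vakarelov replaced such syntactic
conditions by the algorithm \SQEMA, which rests on Ackermann's lemma
\cite{Ackermann}. Their main theorem \cite[Theorem 4.15]{CGV} says that if
\SQEMA\ succeeds on $\phi$, then $\phi$ is locally d-persistent and the output
is a local first-order equivalent of $\phi$. Similar theorems hold for
extensions of \SQEMA\ \cite{CG,CGV3} and for the algorithm ALBA \cite{CP}.
For the first-order algorithm DLS \cite{DLS}, Conradie \cite{Conradie} proved
that success implies canonicity for formulae in one variable.

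All these methods produce a refuting valuation which is first-order definable
from finitely many points. The formulae that always admit such refutations
form van Benthem's class $M_1^{\mathrm{sub}}$ \cite{vB}, and we call them
\emph{van Benthem formulae}. They are elementary and recursively enumerable,
but not all of them are canonical. The results above give only sufficient
conditions for canonicity within this class.

Hodkinson \cite{Hodkinson} showed that the logic of an elementary class is
axiomatized by infinitely many modal \emph{approximants} of first-order
conditions. An elementary formula is therefore canonical iff it derives all
the approximants of its equivalent. This does not give an algorithm, as
infinitely many derivations are needed, and the logic of an elementary class
need not be finitely axiomatizable \cite{Hughes}. For the special conditions
$\forall x_0\exists x_1\ldots\exists x_n\bigwedge Rx_ix_j$, Kikot
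\cite{Kikot} proved that modal definability does imply a finite canonical
axiomatization.

In this paper we introduce an algorithm, \BLUR, for which the theorem of
\cite{CGV} holds together with a converse. We say that $\phi$ has
\emph{supported refutations} if, on every linearly ordered frame on which it
fails, it is refuted by a valuation invariant under the automorphisms that fix
a set of points of bounded size (Definition \ref{def:supp}). This covers
valuations defined in first-order, fixed point or higher-order logic. Our
results are the following.

\begin{itemize}
\item \BLUR\ succeeds on $\phi$ \emph{if and only if} $\phi$ is locally
d-persistent and has supported refutations. It then returns a local
first-order equivalent (Theorems \ref{thm:sound} and \ref{thm:main}).
Elementarity is thus a conclusion and not a hypothesis. The same holds for
canonicity and global equivalents (Theorem \ref{thm:global}).

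\item Every elementary formula with supported refutations, and in particular
every van Benthem formula, is frame equivalent to a single canonical formula.
So the logic of its frames is finitely axiomatizable (Theorems
\ref{thm:equiv} and \ref{thm:global}). With several modalities this fails
without the assumption on refutations (Proposition \ref{prop:sharp}).

\item If the variables of $\phi$ can be eliminated by Ackermann's lemma, with
arbitrary first-order equivalences between the steps, then $\phi$ is locally
d-persistent and \BLUR\ succeeds on it (Theorem \ref{thm:ack}). This covers
\SQEMA, and all runs of DLS without Skolem functions, in any number of
variables.

\item \BLUR\ succeeds on a formula which is not frame equivalent to any van
Benthem formula (Proposition \ref{prop:beyond}). It thus reaches frame
conditions that none of the methods in the first paragraph can reach.
\end{itemize}

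\BLUR\ is a search procedure, and it runs forever when it does not succeed.
What has to be proved is that the canonicity of these formulae always has a
finite first-order witness to search for. Besides Hodkinson's approximants we
use van Benthem's preservation theorem \cite{vB}, Fine's quotients of
saturated models \cite{Fine}, and the notion of support from permutation
models of set theory \cite{Jech}. The main new step is Lemma \ref{lem:key}.

Section 1 collects the notions we need. The algorithm is described in
Section 2 and illustrated in Section 3. Section 4 proves its correctness, and
Section 5 contains the completeness results and their limits. Section 6
discusses what remains open.

\section{Preliminaries}

\subsection{Frames, persistence and quotients}

We follow the terminology of \cite{BRV,CGV} and work in the basic modal
language. The proofs apply unchanged to finitely many unary modalities. $L_0$
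is the first-order language with $=$ and $R$, and $L_1$ adds a unary predicate
$P_i$ for each variable $p_i$. $\ST(\phi,x)$ is the standard translation, and
$R(u)$ is the set of successors of $u$.

A valuation \emph{refutes} $\phi$ at $w$ if it makes $\phi$ false at $w$. If
there is such a valuation, $\phi$ is \emph{refutable} at $w$. If
$\pi\colon F'\to F$ is a p-morphism, then $V$ refutes $\phi$ at $\pi(w)$ iff
its \emph{pullback} $\pi^{-1}V$ refutes $\phi$ at $w$. A \emph{local
equivalent} of $\phi$ is an $L_0$-formula which holds at exactly those points
of Kripke frames at which $\phi$ is not refutable. If there is one, $\phi$ is
\emph{locally elementary}. It is \emph{elementary} if its class of Kripke
frames is defined by an $L_0$-sentence.

A general frame $(W,R,\Adm)$ is \emph{descriptive} if the admissible sets
separate points, if $Ruv$ holds whenever $u\in\dia X$ for all admissible
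$X\ni v$ (tightness), and if every family of admissible sets with the finite
intersection property has a common point (compactness). In such a frame every
cover of $R(u)$ by admissible sets has a finite subcover.

A formula is \emph{locally d-persistent} if, whenever an arbitrary valuation
refutes it at a point of a descriptive frame, an admissible valuation refutes
it at that point. It is \emph{canonical} if its validity passes from every
descriptive frame to the underlying Kripke frame. Locally d-persistent
formulae are canonical, and if $\phi$ is canonical then the logic
$\mathbf K+\phi$ is Kripke complete.

An equivalence relation $\sim$ on a frame $F$ is a \emph{congruence} if
$u\sim u'$ and $Ruv$ imply $Ru'v'$ for some $v'\sim v$. The successors of a
class $[u]$ in the quotient $F/{\sim}$ are the classes of the successors of
$u$, so the quotient map is a p-morphism.

Let $\lambda$ be an infinite cardinal. Call a structure \emph{$\lambda$-large}
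if it is $\lambda$-saturated and any two tuples of length less than $\lambda$
with the same type are conjugate under an automorphism. Every structure has an
elementary extension all of whose reducts are $\lambda$-large
\cite[Chapter 10]{Hodges}. The next lemma is essentially due to Fine
\cite{Fine}.

\begin{lem}\label{lem:fine}
Let $M$ be a $\lambda$-saturated expansion of a frame. Let $\Alg$ be a Boolean
algebra of fewer than $\lambda$ parametrically definable subsets of $M$, closed
under $\dia$. Write $u\approx v$ if $u$ and $v$ lie in the same members of
$\Alg$. Then $\approx$ is a congruence, and the images of the members of
$\Alg$ make $M/{\approx}$ a descriptive frame, denoted $M/\Alg$.
\end{lem}

\begin{proof}
Suppose that $u\in\dia X$ for all $X\in\Alg$ containing $v$. The conditions
$Ruz$ and $z\in X$, for these $X$, are finitely satisfiable. So $Ruv'$ for some
$v'\approx v$. This shows both that $\approx$ is a congruence and that the
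quotient is tight. Points are separated by construction, and compactness
follows from saturation.
\end{proof}

\subsection{Definable and supported refutations}

An \emph{ordered frame} is a structure $(W,R,<)$, where $<$ is a strict linear
order that need not be related to $R$ in any way. A valuation $V$ is
\emph{supported} by $S\subseteq W$ if every automorphism of $(W,R,<)$ that
fixes $S$ pointwise maps each set $V(p)$ onto itself.

\begin{defi}\label{def:supp}
A formula $\phi$ has \emph{supported refutations} if there is an infinite
cardinal $\kappa$ such that, whenever $\phi$ is refutable at a point $w$ of an
ordered frame, it is refuted at $w$ by a valuation supported by a set of size
at most $\kappa$. It has \emph{definable refutations} if the values of this
valuation can always be chosen first-order definable, with parameters, in
$(W,R,<)$. It is a \emph{van Benthem formula} if they can always be chosen so
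definable in $(W,R)$.
\end{defi}

Each of these three conditions implies the one before it.

\subsection{Restricted positive formulae and their approximants}

The \emph{restricted positive} $L_0$-formulae are built from $\top$, $\bot$
and equalities by means of $\land$, $\lor$ and the quantifiers
$\exists v\in R(u)$ and $\forall v\in R(u)$, where $u,v$ are distinct
variables. For such an $\alpha$ and a binary relation $E$, let $\alpha^E$ be the
result of replacing every equality $u=v$ by $Euv$. Two facts are immediate by
induction:

\begin{itemize}
\item[(M)] if $E\subseteq E'$, then $\alpha^E$ implies $\alpha^{E'}$;
\item[(Q)] if $\sim$ is a congruence on $F$, then
$F/{\sim}\models\alpha([\bar a])$ iff $F\models\alpha^{\sim}(\bar a)$.
\end{itemize}

Let $\alpha^{(n)}$ be $\alpha^E$ with $Euv$ read as
$\bigwedge_{i=1}^n(P_iu\lra P_iv)$. An equivalence relation on a general frame
is \emph{finite admissible} if it has finitely many classes, all of them
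admissible. The next lemma is a form of Hodkinson's approximation method
\cite{Hodkinson}, which builds on the topological argument of \cite{SV}.

\begin{lem}\label{lem:approx}
Let $\alpha(x_1,\ldots,x_r)$ be restricted positive.
\begin{enumerate}
\item[(a)] $\alpha^{(n)}$ is effectively equivalent to a Boolean combination of
formulae $\ST(\psi,x_i)$. In particular, for $r=1$ it is equivalent to the
standard translation of a modal formula $\mu_n(\alpha)$ in $p_1,\ldots,p_n$.
\item[(b)] If $\alpha(\bar a)$ fails in a descriptive frame, then
$\alpha^E(\bar a)$ fails for some finite admissible $E$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By induction on $\alpha$. To treat $\exists v\in R(x_i)$, write the matrix
in disjunctive normal form, distribute the quantifier over the disjuncts, and
move out the conjuncts that do not contain $v$. What remains under each
quantifier translates a diamond formula at $x_i$. The universal case is dual.

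(b) By induction on $\alpha$. For an equality, use an admissible set that
separates the two points. The cases of constants, $\land$ and $\forall$ are
immediate. For $\lor$, intersect two relations and use (M). Now suppose that
$\gamma(\bar a,b)$ fails for all $b\in R(a_i)$. For each such $b$ choose a
finite admissible $E_b$ for which $\gamma^{E_b}(\bar a,b)$ fails. By (a), with
the classes of $E_b$ as values of the predicates, the set
$\{c:\neg\gamma^{E_b}(\bar a,c)\}$ is admissible. Finitely many of these sets
cover $R(a_i)$. Let $E$ be the intersection of the corresponding relations.
\end{proof}

The following is a case of van Benthem's preservation theorems \cite{vB}. We
include a proof, since we need both a local and a global form.

\begin{lem}\label{lem:pres}
A locally elementary formula has a restricted positive local equivalent. The
frames of an elementary formula are defined by a sentence
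$\forall x\,\alpha(x)$ with $\alpha$ restricted positive.
\end{lem}

\begin{proof}
For tuples in frames $F$ and $G$, write $\bar a\Rightarrow\bar b$ if every
restricted positive formula true of $\bar a$ in $F$ is true of $\bar b$ in $G$.
We claim that if $w\Rightarrow v$ and $V$ refutes $\phi$ at $v$, then $\phi$ is
refutable in a pointed frame elementarily equivalent to $(F,w)$.

We may assume that $F$ and $(G,V)$ are $\omega$-saturated. Let
$\bar a\Rightarrow\bar b$. If $Ra_ia$, there is $b\in R(b_i)$ with
$\bar aa\Rightarrow\bar bb$: apply $\exists y\in R(x_i)$ to finite conjunctions
of the restricted positive formulae true of $\bar aa$, and use saturation.
Dually, if $Rb_ib$, there is $a\in R(a_i)$ with $\bar aa\Rightarrow\bar bb$:
apply $\forall y\in R(x_i)$ to finite disjunctions of those false of $\bar bb$.

Fix Skolem functions for $F$ and $(G,V)$. Starting from $a_0=w$ and $b_0=v$, use
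these two steps to build sequences $(a_i)$ and $(b_i)$, with Skolem hulls $F'$
and $G'$, such that $a_0\ldots a_m\Rightarrow b_0\ldots b_m$ for all $m$ and:
every successor of $a_i$ in $F'$ is some $a_j$ with $Rb_ib_j$, and every
successor of $b_i$ in $G'$ is some $b_j$ with $Ra_ia_j$. This is possible
because there are countably many tasks, each arising at a finite stage. Since
$a_i=a_j$ implies $b_i=b_j$, the assignment $a_i\mapsto b_i$ is a p-morphism
from a generated subframe of $F'$ to $G'$. Pulling back $V$ proves the claim.

Let $\beta(x)$ be a local equivalent of $\phi$, and let $\Gamma$ be the set of
its restricted positive consequences. Suppose $G\models\Gamma(v)$. Then $\beta$
is consistent with the negations of all restricted positive formulae false at
$v$, since otherwise a finite disjunction of these formulae would lie in
$\Gamma$. So there is $(F,w)$ satisfying $\beta$ with $w\Rightarrow v$. By the
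claim, $\phi$ is not refutable at $v$. Hence $\Gamma$ implies $\beta$, and by
compactness so does a finite conjunction from $\Gamma$.

In the global case $\beta$ is a sentence. Let $\Gamma$ consist of its
consequences $\forall x\,\alpha(x)$ with $\alpha$ restricted positive, and apply
the same argument to each point $v$ of a model of $\Gamma$.
\end{proof}

\section{The algorithm BLUR}

The substitution method derives a frame condition from first-order instances
of $\phi$. The substituted sets need not be admissible in a descriptive frame.
We therefore blur them, by closing them under an equivalence relation, and ask
only for a blurred version of the frame condition.

\subsection{Towers and certificates}

Let $L^k$ extend $L_0$ by binary symbols $<,E_0,\ldots,E_k$. The
$L^k$-sentence $\Tow_k$ says that these relations form a \emph{tower}:

\begin{itemize}
\item[(T1)] $<$ is a strict linear order, and each $E_j$ is an equivalence
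relation with convex classes;
\item[(T2)] $E_{j+1}\subseteq E_j$ for $j<k$;
\item[(T3)] for $j<k$, if $E_{j+1}uu'$ and $Ruv$, then $Ru'v'$ for some $v'$
with $E_jvv'$.
\end{itemize}

A set is \emph{$E_j$-closed} if it is a union of $E_j$-classes. By (T3), if $X$
is $E_j$-closed then $\dia X$ is $E_{j+1}$-closed.

A \emph{$k$-blurred instance} of $\phi(p_1,\ldots,p_n)$ is a formula
\[
\forall\bar y\;\ST(\phi,x)[\hat\sigma_1/P_1,\ldots,\hat\sigma_n/P_n],
\qquad
\hat\sigma_i(z,\bar y):=\exists z'\,(E_kzz'\land\sigma_i(z',\bar y)),
\]
where the $\sigma_i(z,\bar y)$ are $L^k$-formulae and $x$ is not among
$\bar y$. Under $\Tow_k$, a $j$-blurred instance with $j\le k$ is equivalent to
a $k$-blurred one, because $E_j$-closed sets are $E_k$-closed.

\begin{defi}
A \emph{certificate} for $\phi$ is a triple $(\alpha,k,I)$, where $\alpha(x)$ is
restricted positive and $I(x)$ is a finite conjunction of $k$-blurred instances
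of $\phi$, such that these first-order formulae are logically valid:
\begin{gather}
\alpha(x)\ra\ST(\phi,x),\tag{C1}\\
\Tow_k\land I(x)\ra\alpha^{E_0}(x).\tag{C2}
\end{gather}
\end{defi}

\subsection{The algorithm}

Fix a complete proof system for first-order logic. On input $\phi$, \BLUR\
proceeds as follows.

\begin{description}
\item[Step 1] Compute $\ST(\phi,x)$ and put $s=1$.
\item[Step 2] List the first $s$ triples $(\alpha,k,I)$ of the above form and
the first $s$ proofs.
\item[Step 3] If, for some listed triple, both (C1) and (C2) have listed
proofs, report success and return $\alpha$. Otherwise increase $s$ and go to
Step 2.
\end{description}

Thus \BLUR\ succeeds on $\phi$ iff $\phi$ has a certificate.

\section{Some examples}

\begin{exa}
For $\dia\Box p\ra\Box\dia p$ take $k=0$ and
\[
\alpha(x):=\forall y,z\in R(x)\ \exists u\in R(y)\ \exists v\in R(z)\ (u=v).
\]
Clearly (C1) holds. For $y\in R(x)$, substitute the $E_0$-closure of $R(y)$ for
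$p$. The antecedent becomes true, so every $z\in R(x)$ has a successor which is
$E_0$-equivalent to a successor of $y$. This is $\alpha^{E_0}(x)$.
\end{exa}

\begin{exa}\label{exa:star}
Here both the order and a second level of the tower are used. Let
\[
\phi^*:=\Box(\dia p\ra\Box(p\lor\dia p))\ \land\ \Box\Box(\dia p\ra\Box p)
\ \land\ (\Box\dia p\ra\dia\Box p),
\]
and let $\alpha$ be the conjunction of
\begin{align*}
\alpha_1&:=\forall y\in R(x)\ \forall z,z'\in R(y)\
(z=z'\lor\exists u\in R(z)\ u=z'),\\
\alpha_2&:=\forall y\in R(x)\ \forall z\in R(y)\ \forall u,u'\in R(z)\ (u=u'),\\
\alpha_3&:=\exists y\in R(x)\ \forall z,z'\in R(y)\ (z=z').
\end{align*}
Each $\alpha_i$ implies the $i$-th conjunct of $\phi^*$, which gives (C1). Take
$k=1$ and two instances. The first substitutes the $E_0$-class of a parameter
for $p$, and it yields $\alpha_1^{E_0}$ and $\alpha_2^{E_0}$. The second
substitutes
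\[
X=\{z:\exists u\in R(z)\,(z<u\land\neg E_0zu)\},
\]
which is $E_1$-closed by (T1)--(T3).

Suppose that $\alpha_3^{E_0}$ fails. Then each $y\in R(x)$ has successors
$z<z'$ in different $E_0$-classes. By $\alpha_1^{E_0}$, each of $z,z'$ has a
successor in the class of the other, and by $\alpha_2^{E_0}$ all its successors
lie in that class. So $z\in X$ and $z'\notin X$. Hence $X$ refutes
$\Box\dia p\ra\dia\Box p$ at $x$, contrary to the second instance. This proves
(C2).
\end{exa}

By Theorem \ref{thm:sound} below, $\alpha$ is a local equivalent of $\phi^*$.

\begin{prop}\label{prop:beyond}
No van Benthem formula is valid on the same frames as $\phi^*$.
\end{prop}

\begin{proof}
Let $F$ consist of a root $w$ and points $y_i,z_i,z_i'$ for $i\in\omega$. The root
sees all $y_i$, each $y_i$ sees $z_i$ and $z_i'$, and these two see each other.
Then $\alpha_3$ fails at $w$. Identifying $z_i$ with $z_i'$, for a single $i$,
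gives a p-morphic image $F_i$ in which $\alpha$ holds everywhere.

A van Benthem formula $\psi$ with the same frames as $\phi^*$ would be refuted in
$F$ by a valuation defined from finitely many parameters. Choose $i$ such that
neither $z_i$ nor $z_i'$ is a parameter. Exchanging these two points is an
automorphism of $F$, so the valuation does not distinguish them. It is therefore
a pullback from $F_i$, and $\psi$ fails in $F_i$, a contradiction.
\end{proof}

\begin{exa}
The formula $\Box\dia\top\ra\Box(\Box(\Box p\ra p)\ra p)$ is a van Benthem
formula: if it is refutable at $w$, then $V(p)=W\setminus\{y\}$ refutes it for
any $y\in R(w)$. Its logic is Kripke incomplete \cite{vB79}, so \BLUR\ does not
succeed on it. It is, however, locally frame equivalent to the canonical formula
$\Box\dia\top\ra\Box\bot$. Theorem \ref{thm:equiv} shows that every van Benthem
formula can be repaired in this way.
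\end{exa}

\section{Correctness and canonicity of BLUR}

\begin{lem}\label{lem:tower}
In a general frame, every finite admissible $E_0$ is part of a tower
$<,E_0,\ldots,E_k$ in which all $E_j$ are finite admissible.
\end{lem}

\begin{proof}
Let $E_{j+1}uu'$ hold if $E_juu'$ and, for every $E_j$-class $X$, we have
$u\in\dia X$ iff $u'\in\dia X$. These relations are finite admissible and
satisfy (T2) and (T3). For (T1), order the $E_0$-classes, then the $E_1$-classes
inside each $E_0$-class, and so on, and finally the points inside each
$E_k$-class.
\end{proof}

\begin{thm}\label{thm:sound}
If $(\alpha,k,I)$ is a certificate for $\phi$, then $\alpha$ is a local
equivalent of $\phi$, and $\phi$ is locally d-persistent and has definable
refutations.
\end{thm}

\begin{proof}
By (C1), $\phi$ is not refutable where $\alpha$ holds. Suppose that $\alpha$
fails at a point $w$ of a Kripke frame. Take any linear order, and interpret
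every $E_j$ as equality. This is a tower, and $\alpha^{E_0}$ is $\alpha$. By
(C2), some conjunct of $I$ fails at $w$. So $\phi$ is refuted at $w$ by a
valuation definable in $(W,R,<)$. This proves the first and the last assertion.

Now let $\phi$ be refutable at a point $w$ of a descriptive frame. Then
$\alpha(w)$ fails. By Lemma \ref{lem:approx}(b), $\alpha^{E_0}(w)$ fails for some
finite admissible $E_0$. Extend $E_0$ to a tower by Lemma \ref{lem:tower}. By
(C2), $\phi$ is refuted at $w$ by a valuation with $E_k$-closed values. These
values are finite unions of admissible sets, and so they are admissible.
\end{proof}

\section{Completeness results}

We first obtain a first-order equivalent and then a certificate. In the first
two subsections, $\kappa$ denotes the cardinal of Definition \ref{def:supp}.

\subsection{From supported refutations to elementarity}

A \emph{plain instance} of $\phi$ is a formula
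$\forall\bar y\,\ST(\phi,x)[\sigma_1/P_1,\ldots,\sigma_n/P_n]$, where the
$\sigma_i(z,\bar y)$ are first-order formulae in $R$ and $<$. The sentence $\LO$
says that $<$ is a strict linear order.

\begin{lem}\label{lem:elem}
If $\phi$ has definable refutations, then it has a restricted positive local
equivalent, which can be computed from $\phi$.
\end{lem}

\begin{proof}
By hypothesis, $\LO$ and the plain instances together imply $\ST(\phi,x)$. By
compactness, $\LO\land\gamma(x)$ implies $\ST(\phi,x)$ for a finite conjunction
$\gamma$ of plain instances. Craig's theorem gives an interpolant $\beta(x)$ in
the common language $L_0$.

Every such interpolant is a local equivalent. Indeed, where $\beta$ holds, $\phi$
is not refutable. Where $\phi$ is not refutable, $\gamma$ holds for any linear
order, and hence $\beta$ holds. By Lemma \ref{lem:pres} we may take $\beta$
restricted positive. To compute it, search for $\gamma$, a restricted positive
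$\beta$, and proofs of $\LO\land\gamma\ra\beta$ and $\beta\ra\ST(\phi,x)$.
\end{proof}

\begin{lem}\label{lem:def}
A locally d-persistent formula with supported refutations has definable
refutations.
\end{lem}

\begin{proof}
Let $V$ refute $\phi$ at a point $w$ of an ordered frame $F$. Take an elementary
extension of $(F,V)$ whose underlying ordered frame $M$ is $\kappa^+$-large. Then
$\phi$ is refutable at $w$ in $M$. So it is refuted there by a valuation $V'$
supported by a set $S$ of size at most $\kappa$.

Let $\Alg$ be the algebra of $S$-definable subsets of $M$. Points with the same
type over $S$ are conjugate under an automorphism fixing $S$ pointwise. Hence
$V'$ is the pullback of a valuation on $M/\Alg$, and this valuation refutes
$\phi$ at $[w]$. By Lemma \ref{lem:fine} and d-persistence, some admissible
valuation on $M/\Alg$ does so too. Its pullback has values in $\Alg$. Thus a plain
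instance of $\phi$ fails at $w$ in $M$, and therefore also in $F$.
\end{proof}

\subsection{Completeness of BLUR on formulae with supported refutations}

Let $\Tow=\{\Tow_k:k\in\omega\}$. For a model $M$ of $\Tow$ and $S\subseteq M$,
let $\Alg_S$ consist of the $S$-definable subsets of $M$ which are $E_j$-closed
for some $j$. By (T2) and (T3), $\Alg_S$ is a Boolean algebra closed under
$\dia$. If $M$ is $\kappa^+$-large and $|S|\le\kappa$, then $M/\Alg_S$ is a
descriptive frame by Lemma \ref{lem:fine}.

In the next lemma we refute $\phi$ in a quotient of $M$ which need not be
definable in $M$. The refuting valuation is nevertheless invariant under
enough automorphisms of $M$ to descend to $M/\Alg_S$.

\begin{lem}\label{lem:key}
Let $\phi$ have supported refutations and a restricted positive local equivalent
$\alpha$. Let $M$ be a $\kappa^+$-large model of $\Tow$ in which
$\alpha^{E_0}(w)$ fails. Then there is $S\subseteq M$ with $|S|\le\kappa$ such
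that $\phi$ is refutable at the class of $w$ in the Kripke frame underlying
$M/\Alg_S$.
\end{lem}

\begin{proof}
Let $\sim$ be the intersection of all the $E_j$. Suppose $u\sim u'$ and $Ruv$. By
(T2) and (T3), the set $\{Ru'z\}\cup\{E_jvz:j\in\omega\}$ is finitely
satisfiable, and so it is realized. Thus $\sim$ is a congruence. Its classes are
convex, so $N=M/{\sim}$ is an ordered frame. Let $\pi\colon M\to N$ be the
quotient map.

By (M), $\alpha^{\sim}(w)$ fails. By (Q), $\alpha$ fails at $\pi(w)$ in $N$.
Hence $\phi$ is refuted at $\pi(w)$ by a valuation $V$ on $N$ which is supported
by $\pi[S]$, for some $S\subseteq M$ with $|S|\le\kappa$. The pullback
$\pi^{-1}V$ refutes $\phi$ at $w$. It remains to show that it is also a pullback
from $M/\Alg_S$.

Let $u$ and $v$ lie in the same members of $\Alg_S$. If $X$ is an $S$-definable
set containing $u$, then for every $j$ the $E_j$-closure of $X$ belongs to
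$\Alg_S$. It contains $u$, and therefore also $v$. This means that
\[
\mathrm{tp}(u/S)(z)\ \cup\ \{E_jzv:j\in\omega\}
\]
is finitely satisfiable. By saturation, some $v'\sim v$ has the same type over
$S$ as $u$. There is then an automorphism $g$ of $M$ which fixes $S$ pointwise
and sends $u$ to $v'$.

Since $g$ preserves $R$, $<$ and every $E_j$, it induces an automorphism of the
ordered frame $N$. This automorphism fixes $\pi[S]$ pointwise, so it preserves
$V$, and it sends $\pi(u)$ to $\pi(v')=\pi(v)$. Hence $\pi^{-1}V$ does not
distinguish $u$ from $v$, as required.
\end{proof}

\begin{lem}\label{lem:cert}
Let $\phi$ have supported refutations and a restricted positive local equivalent
$\alpha$.
\begin{enumerate}
\item[(a)] If $\phi$ is locally d-persistent, it has a certificate
$(\alpha,k,I)$.
\item[(b)] In any case, some $\mu_n(\alpha)$ has a certificate $(\alpha,k,I)$.
\end{enumerate}
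\end{lem}

\begin{proof}
(a) Condition (C1) holds because $\alpha$ is a local equivalent. Let $\Sigma(x)$
consist of $\Tow$, the formula $\neg\alpha^{E_0}(x)$, and all blurred instances of
$\phi$. Suppose that $\Sigma$ is satisfiable. Then it holds at a point $w$ of a
$\kappa^+$-large model $M$. Take $S$ from Lemma \ref{lem:key}. By d-persistence,
an admissible valuation on $M/\Alg_S$ refutes $\phi$ at $[w]$. Its pullback
refutes $\phi$ at $w$ and has values in $\Alg_S$. For large $k$, the finitely
many relevant values are $E_k$-closed and definable with parameters in $L^k$. So a
$k$-blurred instance fails at $w$, a contradiction.

By compactness, a finite subset of $\Sigma$ is unsatisfiable. Choose $k$ so that
this subset lies in $L^k$, and rewrite its instances as $k$-blurred ones. Their
conjunction $I$ satisfies (C2).

(b) Condition (C1) holds for every $\mu_n(\alpha)$, by (M). Define $\Sigma$ as
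before, but with the blurred instances of all the formulae $\mu_n(\alpha)$. If it
is satisfiable, take $M$, $w$ and $S$ as before. Since $\phi$ is refutable at
$[w]$, the formula $\alpha$ fails at $[w]$ in $M/\Alg_S$. By Lemma
\ref{lem:approx}(b), $\alpha^E$ fails there for a finite admissible $E$. If $E$
has $m$ classes, these form an admissible valuation refuting $\mu_m(\alpha)$ at
$[w]$. As in (a), this is a contradiction.

A finite unsatisfiable subset of $\Sigma$ involves only formulae $\mu_m(\alpha)$
with $m\le n$, for some $n$. An instance of $\mu_m(\alpha)$ is equivalent to an
instance of $\mu_n(\alpha)$ in which $\bot$ is substituted for the extra
variables. This gives (C2) for $\mu_n(\alpha)$.
\end{proof}

\begin{thm}[Main theorem]\label{thm:main}
The following are equivalent for a modal formula $\phi$:
\begin{enumerate}
\item \BLUR\ succeeds on $\phi$;
\item $\phi$ is locally d-persistent and has definable refutations;
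\item $\phi$ is locally d-persistent and has supported refutations.
\end{enumerate}
If they hold, then $\phi$ is locally elementary and \BLUR\ returns a local
equivalent of it.
\end{thm}

\begin{proof}
Theorem \ref{thm:sound} gives (1)$\Rightarrow$(2) and the last sentence. The
implication (2)$\Rightarrow$(3) is trivial. Assume (3). By Lemmas \ref{lem:def}
and \ref{lem:elem}, $\phi$ has a restricted positive local equivalent. By Lemma
\ref{lem:cert}(a), it has a certificate.
\end{proof}

\begin{thm}\label{thm:equiv}
Every locally elementary formula $\phi$ with supported refutations is locally
frame equivalent to a locally d-persistent formula $\phi^c$ on which \BLUR\
succeeds. The logic of the frames of $\phi$ is $\mathbf K+\phi^c$. This applies
to every $\phi$ with definable refutations, and in particular to every van Benthem
formula, and for these $\phi^c$ can be computed from $\phi$.
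\end{thm}

\begin{proof}
Take $\alpha$ from Lemma \ref{lem:pres}, and let $\phi^c$ be the formula
$\mu_n(\alpha)$ of Lemma \ref{lem:cert}(b). By Theorem \ref{thm:sound}, it is
locally d-persistent and has the local equivalent $\alpha$. So
$\mathbf K+\phi^c$ is Kripke complete and has the same frames as $\phi$. If $\phi$
has definable refutations, compute $\alpha$ by Lemma \ref{lem:elem}, and then
search for $n$ and a certificate $(\alpha,k,I)$ for $\mu_n(\alpha)$.
\end{proof}

\subsection{Canonical formulae and regular formulae}

Say that $\phi$ has \emph{globally} supported (or definable) refutations if, in
every ordered frame in which $\phi$ is not valid, a valuation as in Definition
\ref{def:supp} refutes it at some point. These conditions follow from the local
ones. A \emph{global certificate} is a triple $(\alpha,k,I)$ as before, for which
\[
\forall x\,\alpha\ra\forall x\,\ST(\phi,x)
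\qquad\text{and}\qquad
\Tow_k\land\forall x\,I\ra\forall x\,\alpha^{E_0}
\]
are valid. The global version of \BLUR\ searches for a global certificate.

\begin{thm}\label{thm:global}
A formula has a global certificate $(\alpha,k,I)$ iff it is canonical and has
globally supported refutations. In that case $\forall x\,\alpha$ defines its
frames. Every elementary formula with globally supported refutations is frame
equivalent to a canonical formula.
\end{thm}

\begin{proof}
Repeat the proofs of Theorem \ref{thm:sound} and Lemmas
\ref{lem:elem}--\ref{lem:cert}, with $\ST(\phi,x)$, $\alpha$, $\alpha^{E_0}$ and
the instances replaced by their universal closures, and with ``at $w$'' replaced
by ``at some point''. The interpolant in Lemma \ref{lem:elem} is now a sentence,
and we use the second half of Lemma \ref{lem:pres}. The point of refutation may
now change when we apply canonicity, the frame equivalence or the hypothesis on
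refutations. This does no harm, because all the quotient maps are surjective.
\end{proof}

\begin{cor}
The canonical van Benthem formulae are recursively enumerable, and so are the
locally d-persistent van Benthem formulae.
\end{cor}

\begin{proof}
By compactness, $\phi$ is a van Benthem formula iff finitely many plain instances
without $<$ imply $\ST(\phi,x)$. This is a recursively enumerable condition, and
so is the existence of a global or local certificate.
\end{proof}

Recall from \cite{CGV,GV} that \emph{box-formulae} are obtained from a variable by
repeatedly prefixing $\Box$ or ``$A\ra$'', with $A$ positive. \emph{Regular
formulae} are built from positive formulae and negated box-formulae by $\land$,
$\lor$ and $\Box$. They include the inductive formulae, but in general they only
have equivalents in fixed point logic.

\begin{cor}
\BLUR\ succeeds on a regular formula iff that formula is locally d-persistent.
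Every canonical regular formula is elementary, and every elementary regular
formula is frame equivalent to a canonical formula.
\end{cor}

\begin{proof}
It suffices to show that a regular $\phi$ has supported refutations. Its negation
is built from negative formulae and box-formulae by $\land$, $\lor$ and $\dia$. Let
$V$ refute $\phi$ at $w$. By choosing true disjuncts and witnesses for the
diamonds, we obtain a finite set $S$ and finitely many requirements ``$\psi$ holds
at $s$'', where $s\in S$ and $\psi$ is negative or a box-formula. The valuation
$V$ meets them, and every valuation that meets them refutes $\phi$ at $w$.

Let $V_0$ be the intersection of all valuations that meet the box requirements. It
meets them too, since the antecedents in box-formulae are monotone. It meets the
negative requirements because it is contained in $V$. By its definition, $V_0$ is
supported by $S$.
\end{proof}

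\subsection{Completeness of BLUR on Ackermann reducible formulae}

Suppose that an $L_1$-formula $\theta(x)$ is logically equivalent to a finite
disjunction, with no additional predicates, of formulae of the two forms
\begin{align*}
&\exists\bar y\,(\forall z(A\ra Pz)\land B),&&\text{$B$ negative in $P$},\\
&\exists\bar y\,(\forall z(Pz\ra A)\land B),&&\text{$B$ positive in $P$},
\end{align*}
where $P$ does not occur in $A$. An \emph{Ackermann step} on $P$ replaces $\theta$
by the disjunction of the formulae $\exists\bar y\,B(A/P)$. By Ackermann's lemma,
the result is equivalent to $\exists P\,\theta$. Call $\phi$ \emph{Ackermann
reducible} if a sequence of such steps leads from $\neg\ST(\phi,x)$ to an
$L_0$-formula.

The canonicity proof of \cite{CGV} requires $A$ to define a closed set and $B$ to
be an open condition. Here $A$ and $B$ are arbitrary first-order formulae, and we
use saturation instead.

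\begin{thm}\label{thm:ack}
Every conjunction of Ackermann reducible formulae is a locally d-persistent van
Benthem formula. Hence \BLUR\ succeeds on it.
\end{thm}

\begin{proof}
Both properties are preserved by conjunctions, so let $\phi$ be Ackermann
reducible. Let $\theta_0=\neg\ST(\phi,x)$, and let $\theta_i$ result from
$\theta_{i-1}$ by a step on $P_i$, for $1\le i\le n$, with $\theta_n$ in $L_0$. Then
$\theta_i$ is equivalent to $\exists P_1\ldots\exists P_i\,\theta_0$. In
particular, its truth is preserved by pullbacks along p-morphisms.

Let $\phi$ be refutable at $w$, so that $\theta_n(w)$ holds. If $\theta_i(w)$ holds
for definable values of $P_{i+1},\ldots,P_n$, then the formula $A$ of a true
disjunct defines a value of $P_i$ for which $\theta_{i-1}(w)$ holds. By downward
induction, $\phi$ is a van Benthem formula.

Now let the frame $(W,R,\Adm)$ be descriptive. For d-persistence it suffices to
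prove the same inductive step with ``admissible'' in place of ``definable''. So let
$\theta_i(w;\bar Q)$ hold with $\bar Q$ admissible. Choose $X\subseteq W$ such that
$\theta_{i-1}(w;X,\bar Q)$ holds.

Take a $\lambda$-saturated elementary extension $M$ of the two-sorted structure
$(W,\Adm,R,\in)$, where $\lambda>|W|+|\Adm|+\aleph_0$. For $U\in\Adm$, let $U^*$ be
the set of members of $U$ in $M$. For each point $u$ of $M$, the family
$\{U:u\in U^*\}$ is an ultrafilter of $\Adm$, so its intersection is a single point
$\pi(u)\in W$. We have $\pi(w)=w$, $\pi^{-1}U=U^*$ and $(\dia U)^*=\dia(U^*)$.

The map $\pi$ is a p-morphism. If $Ruv$, then $\pi(u)\in\dia U$ for all admissible
$U\ni\pi(v)$, so $R\pi(u)\pi(v)$ by tightness. If $R\pi(u)t$, then
$u\in\dia(U^*)$ for all admissible $U\ni t$, and saturation gives $v\in R(u)$ with
$\pi(v)=t$.

Consequently $\theta_{i-1}(w;\pi^{-1}X,\bar Q^*)$ holds in $M$. Fix a true disjunct
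and witnesses $\bar y$. The two forms are exchanged by complementing $P_i$, so we
may assume that the disjunct has the first form. Writing $A$ also for the set that
$A$ defines in $M$, we have $A\subseteq\pi^{-1}X$ and $B(\pi^{-1}X)$.

The family $\mathcal U=\{U\in\Adm:A\subseteq U^*\}$ is closed under finite
intersections. By saturation, there is an element $Z$ of the second sort of $M$
with
\[
A\subseteq Z\subseteq U^*\quad\text{for all }U\in\mathcal U.
\]
We claim that $Z\subseteq\pi^{-1}X$. Let $u\in Z$. If $\pi(u)\in U\in\Adm$, then
$U^*$ meets $A$, since otherwise $W\setminus U\in\mathcal U$ and $u\notin U^*$. By
saturation, some $a\in A$ lies in all these sets $U^*$. Then
$\pi(u)=\pi(a)\in X$, which proves the claim.

As $B$ is negative in $P_i$, it follows that $B(Z)$ holds, and hence so does
$\theta_{i-1}(w;Z,\bar Q^*)$. The existence of such an element $Z$ is a first-order
statement about $w$ and $\bar Q$. It is therefore true in $(W,\Adm,R,\in)$, and this
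completes the inductive step. The last assertion follows from Theorem
\ref{thm:main}.
\end{proof}

\begin{cor}
\BLUR\ succeeds whenever \SQEMA\ does. It also succeeds on $\phi^*$, which is not
frame equivalent to any formula on which \SQEMA\ succeeds.
\end{cor}

\begin{proof}
\SQEMA\ writes $\neg\phi$ as a disjunction of modal formulae $\chi$ and treats each
of them separately. Translate each system of equations by
$\exists\bar y\,\forall x_0\,\ST(\cdot,x_0)$, where the nominal for the current
state becomes $x$ and the other nominals become $\bar y$. The initial system is
then equivalent to $\ST(\chi,x)$. The Ackermann-rule and the replacement of a
variable by $\top$ or $\bot$ are Ackermann steps. Switching the polarity of a
variable only exchanges the two forms of the step. All other rules preserve logical
equivalence. So each $\neg\chi$ is Ackermann reducible. Now apply Theorem
\ref{thm:ack}, Example \ref{exa:star} and Proposition \ref{prop:beyond}.
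\end{proof}

\subsection{Limits of the results}

In this subsection we use several modalities. We show that the hypothesis on
refutations cannot be removed from the last part of Theorem \ref{thm:global}, and
that the search cannot be replaced by a decision procedure.

\begin{prop}\label{prop:sharp}
There is an elementary formula with three modalities which is not frame equivalent
to any canonical formula.
\end{prop}

\begin{proof}
Call the relations $H$, $T$ and $U$. Let $\delta$ be the conjunction of
\begin{gather*}
p\ra[H]\langle H\rangle p,\qquad
\langle T\rangle p\lra[T]p,\qquad
\langle H\rangle^3\langle T\rangle p\ra\langle T\rangle\langle H\rangle p,\\
\langle U\rangle(\langle H\rangle p\lor\langle T\rangle p)\ra\langle U\rangle p.
\end{gather*}
This Sahlqvist formula says that $H$ is symmetric, that $T$ is a total function
sending $H^3$-related pairs to $H$-related pairs, and that each $U(x)$ is closed
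under $H$ and $T$. Let $\alpha(x)$ be $\exists y\in U(x)\,\exists z\in H(y)\,(y=z)$,
and write $\mu_n$ for $\mu_n(\alpha)$. A refutation of $\mu_n$ at $x$ amounts to a
proper colouring of the graph $(U(x),H)$ with $2^n$ colours.

In a frame for $\delta$, a closed $H$-walk of odd length in $U(x)$ can be padded to
some length $3^j$, and then $T^j$ sends its base point to an $H$-reflexive point. So
if $\alpha(x)$ fails, $U(x)$ is bipartite. Hence $\delta\land\mu_1$ is elementary:
its frames are the frames for $\delta$ that satisfy $\forall x\,\alpha$.

Suppose that a canonical $\psi$ has the same frames. By Sahlqvist's theorem and
Lemma \ref{lem:approx}(b), $\psi$ is valid in every descriptive frame for $\delta$
and all the $\mu_n$. So it is derivable from $\delta$ and a single $\mu_m$. On the
other hand $\mathbf K+\psi$ is Kripke complete, so it contains every $\mu_n$. It
therefore suffices to find a general frame which validates $\delta$ and $\mu_m$ but
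not all $\mu_n$.

Let $d=2^m$, and let $G_\varepsilon$ be the Borsuk graph on the unit sphere $S^d$,
in which $u$ and $v$ are adjacent if $|u+v|\le\varepsilon$. If $d+1$ closed sets
cover $S^d$, one of them contains an antipodal pair \cite{Matousek}. Applying this to
the closures of colour classes, we see that for $\varepsilon>0$ the graph
$G_\varepsilon$ has no proper $d$-colouring. But a fixed finite partition of $S^d$
into sets of diameter less than $1$ properly colours every $G_\varepsilon$ with
$\varepsilon\le1$. Also, the ends of a walk of length three in $G_\varepsilon$ are
adjacent in $G_{3\varepsilon}$.

Let $\Omega$ be a non-principal ultrapower of $S^d$ over $\omega$, and put
$W=\Omega\times\omega$. On the level $\Omega\times\{j\}$, let $H$ be the ultraproduct
of the graphs $G_{3^j/(i+1)}$, $i\in\omega$, with no edges between levels. Put
$T(u,j)=(u,j+1)$ and $U=W^2$. Call a set admissible if its trace on each level is an
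ultraproduct of subsets of $S^d$. By {\L}o\'s's theorem this is a general frame for
$\delta$, it has no admissible proper $d$-colouring, and the fixed partition gives
it a finite admissible proper colouring.
\end{proof}

\begin{prop}
For a suitable finite set of modalities, it is undecidable whether a formula has a
global certificate.
\end{prop}

\begin{proof}
By the theorem of Markov and Post, there is a finitely presented monoid with an
undecidable word problem. Take a modality $\dia_a$ for each generator, extend the
notation to words, and take one more modality $\Box$. Let $\delta$ be the conjunction
of the formulae $\dia_ap\lra\Box_ap$, and of $\dia_up\lra\dia_vp$ for the defining
relations $u=v$. For words $s,t$ put
\[
\phi_{s,t}:=\delta\land\bigl((\dia_sp\lra\dia_tp)\lor
(\Box(\Box q\ra q)\ra\Box q)\bigr).
\]
If $s=t$ in the monoid, then $\phi_{s,t}$ is valid in the same Kripke frames and
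descriptive frames as the Sahlqvist formula $\delta$. So it is canonical and has
globally definable refutations, and hence it has a global certificate.

Suppose $s\ne t$. Let the generators act on the monoid, which is infinite, by right
multiplication. Interpret $\Box$ by a conversely well-founded strict linear order in
which the identity sees all other points. This frame validates $\phi_{s,t}$. In some
elementary extension the identity sees an infinite ascending chain, and there both
disjuncts can be refuted at the identity simultaneously. So $\phi_{s,t}$ is not
elementary and has no global certificate.
\end{proof}

\section{Concluding remarks and further work}

Theorems \ref{thm:main} and \ref{thm:global} show that a method which names its
refuting valuations, in whatever logic, can establish the canonicity of no formula
that \BLUR\ misses. We close with three remarks.

\begin{description}
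\item[The axiom of choice] Suppose that a correspondence is provable in set theory
with atoms and without choice. Then it holds in the permutation model \cite{Jech}
whose atoms are the points of a given frame, taken with the automorphism group of
that frame and finite supports. The modal formula therefore has finitely supported
refutations. So every such correspondence comes with a finite canonical
axiomatization of the frame class.

\item[Formulae that are not covered] \BLUR\ does not succeed on all elementary
canonical formulae. The formula
$(\dia\dia p\ra\dia p)\land(\Box\dia p\ra\dia\Box p)$ is elementary and canonical,
and it fails on dense linear orders without endpoints. If such an order is
$\kappa^+$-large and serves as both $R$ and $<$, then a valuation with a support of
size at most $\kappa$ is constant on a final segment, and does not refute the
formula. We leave open whether canonicity is semi-decidable for arbitrary elementary
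formulae, given together with their first-order equivalents.

\item[Efficiency] Our certificates come from compactness, and we claim no bound on
their size. It would be useful to have rewriting rules, in the style of \SQEMA, that
find certificates such as the one in Example \ref{exa:star} directly.
\end{description}

\begin{thebibliography}{99}

\bibitem{Ackermann} W. Ackermann. Untersuchungen \"uber das Eliminationsproblem der
mathematischen Logik. \emph{Math. Ann.} 110:390--413, 1935.

\bibitem{vB79} J. van Benthem. Syntactic aspects of modal incompleteness theorems.
\emph{Theoria} 45:63--77, 1979.

\bibitem{vB} J. van Benthem. \emph{Modal Logic and Classical Logic}. Bibliopolis,
1983.

\bibitem{BRV} P. Blackburn, M. de Rijke and Y. Venema. \emph{Modal Logic}. Cambridge
University Press, 2001.

\bibitem{Conradie} W. Conradie. On the strength and scope of DLS. \emph{J. Appl.
Non-Classical Logics} 16:279--296, 2006.

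\bibitem{CG} W. Conradie and V. Goranko. Algorithmic correspondence and completeness
in modal logic. IV. Semantic extensions of SQEMA. \emph{J. Appl. Non-Classical
Logics} 18:175--211, 2008.

\bibitem{CGV} W. Conradie, V. Goranko and D. Vakarelov. Algorithmic correspondence
and completeness in modal logic. I. The core algorithm SQEMA. \emph{Log. Methods
Comput. Sci.} 2(1:5), 2006.

\bibitem{CGV3} W. Conradie, V. Goranko and D. Vakarelov. Algorithmic correspondence
and completeness in modal logic. III. Extensions of the algorithm SQEMA with
substitutions. \emph{Fund. Inform.} 92:307--343, 2009.

\bibitem{CP} W. Conradie and A. Palmigiano. Algorithmic correspondence and canonicity
for distributive modal logic. \emph{Ann. Pure Appl. Logic} 163:338--376, 2012.

\bibitem{DLS} P. Doherty, W. {\L}ukaszewicz and A. Sza{\l}as. Computing
circumscription revisited: a reduction algorithm. \emph{J. Automat. Reason.}
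18:297--336, 1997.

\bibitem{Fine} K. Fine. Some connections between elementary and modal logic. In
\emph{Proceedings of the Third Scandinavian Logic Symposium}, pages 15--31.
North-Holland, 1975.

\bibitem{GV} V. Goranko and D. Vakarelov. Elementary canonical formulae: extending
Sahlqvist's theorem. \emph{Ann. Pure Appl. Logic} 141:180--217, 2006.

\bibitem{Hodges} W. Hodges. \emph{Model Theory}. Cambridge University Press, 1993.

\bibitem{Hodkinson} I. Hodkinson. Hybrid formulas and elementarily generated modal
logics. \emph{Notre Dame J. Formal Logic} 47:443--478, 2006.

\bibitem{Hughes} G. E. Hughes. Every world can see a reflexive world. \emph{Studia
Logica} 49:175--181, 1990.

\bibitem{Jech} T. Jech. \emph{The Axiom of Choice}. North-Holland, 1973.

\bibitem{Kikot} S. Kikot. A dichotomy for some elementarily generated modal logics.
\emph{Studia Logica} 103:1063--1093, 2015. arXiv:1406.5700.

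\bibitem{Matousek} J. Matou\v{s}ek. \emph{Using the Borsuk--Ulam Theorem}. Springer,
2003.

\bibitem{Sahlqvist} H. Sahlqvist. Completeness and correspondence in the first and
second order semantics for modal logic. In \emph{Proceedings of the Third
Scandinavian Logic Symposium}, pages 110--143. North-Holland, 1975.

\bibitem{SV} G. Sambin and V. Vaccaro. A new proof of Sahlqvist's theorem on modal
definability and completeness. \emph{J. Symbolic Logic} 54:992--999, 1989.

\bibitem{Vakarelov} D. Vakarelov. Modal definability in languages with a finite
number of propositional variables and a new extension of the Sahlqvist's class. In
\emph{Advances in Modal Logic}, volume 4. King's College Publications, 2003.

\end{thebibliography}

\end{document}
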